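\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[A short proof of the Dembo--Mukherjee theorem]
{Gaussian persistence under long-range dependence:\\
a short proof of the Dembo--Mukherjee theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z(\cdot)$ be a centered Gaussian process, not necessarily stationary,
whose correlations are non-negative and comparable at large lags to a
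non-integrable function $\rho$, regularly varying of index
$-\alpha\in[-1,0)$. Dembo and Mukherjee proved that
$-\log\P(\sup_{[0,T]}Z<0)$ has the order of $T\log I_\rho(T)/I_\rho(T)$,
where $I_\rho(T)=\int_0^T\rho$. We give a short proof of their theorem in
its full generality. The upper bound on the probability is one application
of Gaussian concentration to a sum of block maxima, and the lower bound
comes from tilting the law of the process by a sum of its values.
\end{abstract}

\maketitle

\section{Introduction}

The chance that a centered Gaussian process $Z(\cdot)$ remains negative
throughout a long interval $[0,T]$ is called its persistence probability.
The question of how it depends on the correlations of the process goes back
to Slepian \cite{Slep} and to Newell and Rosenblatt \cite{NR}. For a compact
interval $J\subset[0,\infty)$, put
\[
q(J):=-\log\P\big(\sup_{t\in J}Z(t)<0\big).
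\]
When $Z(\cdot)$ is stationary, with non-negative correlations of order
$\tau^{-\alpha}$ at lag $\tau$, the estimates of \cite{NR} read
\begin{align*}
T^\alpha&\lesssim q([0,T])\lesssim T^\alpha\log T &&(0<\alpha<1),\\
T/\log T&\lesssim q([0,T])\lesssim T &&(\alpha=1).
\end{align*}
Here $f\lesssim g$, or $g\gtrsim f$, means that $f(T)/g(T)$ stays bounded
above as $T\to\infty$, and $f=\Theta(g)$ stands for
$f\lesssim g\lesssim f$.

The true order was found by Dembo and Mukherjee \cite{DM}. It is
$T^\alpha\log T$ in the first case and $T\log\log T/\log T$ in the second.
Their theorem, of which we give a simpler proof, allows non-stationary
processes and regularly varying correlations. It is phrased in the following
terms.

\begin{defn}
A measurable $\rho:[0,\infty)\to(0,1]$ belongs to $\cR_\alpha$ if
$\rho(\lambda t)/\rho(t)\to\lambda^{-\alpha}$ as $t\to\infty$, for each
$\lambda>0$. For such $\rho$ we write
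\[
I_\rho(T):=\int_0^T\rho(s)\,ds,\qquad
a_\rho(T):=\frac{T\log I_\rho(T)}{I_\rho(T)}.
\]
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{DM}}]\label{main}
Let $\{Z(t)\}_{t\ge0}$ be a separable centered Gaussian process, normalized
to unit variance, with $A(s,t):=\E[Z(s)Z(t)]\ge0$ for all $s,t$. Let
$\alpha\in(0,1]$ and let $\rho\in\cR_\alpha$ satisfy
$I_\rho(\infty)=\infty$.
\begin{enumerate}[(a)]
\item Assume that for some $\widetilde\eta>0$,
\begin{equation}\label{H-up}
\limsup_{t,\tau\to\infty,\ \tau\le\widetilde\eta t}
\frac{A(t,t+\tau)}{\rho(\tau)}<\infty.
\end{equation}
Then $q([0,T])\gtrsim a_\rho(T)$.
\item Assume in addition that
\begin{equation}\label{H-sup}
\lim_{\delta\downarrow0}\,\sup_{s\ge0}\,
\E\big[\sup_{t\in[s,s+\delta]}Z(t)\big]<\infty
\end{equation}
and that for some $\eta>0$,
\begin{equation}\label{H-low}
\liminf_{t,\tau\to\infty,\ \tau\le\eta t}
\frac{A(t,t+\tau)}{\rho(\tau)}>0.
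\end{equation}
Then $q([0,T])=\Theta(a_\rho(T))$.
\end{enumerate}
\end{thm}

For part (a) we take $n=\Theta(T/I_\rho(T))$ blocks, each made of
$m=\lceil I_\rho(T)\rceil$ well separated times, and let $S$ be the sum of
the $n$ block maxima. Persistence forces $S<0$, while
$\E S\gtrsim n\sqrt{\log m}$. A sum of maxima is also a maximum of sums, and
each of these Gaussian sums has variance $O(n)$. Concentration therefore
gives $-\log\P(S<0)\gtrsim n\log m$, which is the required rate. For part
(b) we note that staying below a level $u$ of order
$\sqrt{\log I_\rho(T)}$ has logarithmic cost $O(T/I_\rho(T))$. Tilting by
the sum of the values of $Z(\cdot)$ at integer times then lowers the process
by $u$, at a further cost $O(u^2T/I_\rho(T))$. Neither argument treats
$\alpha=1$ separately.

\begin{remark}
In \cite{DM}, part (a) rests on a comparison with an auxiliary process built
from independent blocks and a weakly correlated vector. This requires
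eigenvalue and density estimates for the vector, an expansion over subsets
of the blocks, and a super-polynomial lower tail bound for each block
maximum. Part (b) is proved there by conditioning on a grid, and controlling
the conditional means and the sign of the conditional covariances through a
series for the inverse covariance matrix. None of these steps is needed
below. We do keep from \cite{DM} the reduction to intervals $[rT,T]$, the
alternating blocks of length $\Theta(I_\rho(T))$, the comparison with
equicorrelated variables inside a block, and the order of the level $u$.

For stationary processes there are also spectral proofs. Feldheim, Feldheim
and Nitzan \cite{FFN} obtain the order $T^\alpha\log T$, $\alpha<1$, with no
sign condition on the correlations. Their upper bound splits off an i.i.d.\
sequence, using an absolutely continuous component of the spectral measure.
Feldheim, Feldheim and Muirhead \cite{FFM} identify the leading constant for
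fields on $\R^d$ with a spectral singularity of order $\alpha<d$, by means
of capacity, smoothing and decoupling. Both works rely on stationarity, so
neither contains Theorem \ref{main}.
\end{remark}

\begin{remark}
Both of our devices have precedents. Sznitman \cite[Section 4]{Sz} applies
the Borell--TIS inequality to Gaussian sums indexed by the choice of one
point in each of many boxes. There the summands are harmonic averages of the
free field and the expected extremum is an error term. Here no decomposition
of the process is made, and the expected maximum is the main term, which
produces the logarithm in $a_\rho$. Shifting the field is the classical way
to bound hard wall probabilities from below; see \cite{BDZ}, as well as
\cite{FFN,FFM} and the entropic bound of \cite[Proposition 2.17]{MS}. Our
part (b) adapts this method to the setting of \cite{DM}. We also note that
\cite{DM} credits J.~Ding with an alternative proof of part (b); we do not
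know how that proof compares with the one given here.
\end{remark}

\begin{remark}\label{rem:norm}
The unit variance convention is adopted in \cite{DM} at the start of the
proof rather than in the statement. It is immaterial for part (a), where we
use only the signs of finitely many values, but \eqref{H-sup} has to be
imposed on the normalized process. To see this, let $X$ and $U$ be
independent continuous stationary Gaussian processes with covariances
$\rho(\tau)=(1+\tau)^{-\alpha}$ and $e^{-\tau}$, and set
$Z(t)=(X(t)+U(e^t))/\sqrt2$. Then $Z(t)/(1+t)$ has correlations between
$\rho/2$ and $\rho$, and it satisfies \eqref{H-sup} because
$\E\sup_{[s,s+1]}|Z|=O(\sqrt{1+s})$. However,
$\E\sup_{[0,T]}Z\gtrsim\sqrt T$, so Theorem \ref{btis} below gives
$q([0,T])\gtrsim T$, whereas $a_\rho(T)=o(T)$.
\end{remark}

The same proof yields the companion result for slowly varying correlations.

\begin{ppn}[{\cite[Proposition 1.5]{DM}}]\label{slow}
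Let $Z(\cdot)$ be as in Theorem \ref{main}, and let
\eqref{H-up}--\eqref{H-low} hold for a function $\rho\in\cR_0$ that is
eventually non-increasing and tends to zero. Then
$a_\rho(T)\lesssim q([0,T])\lesssim a_\rho(T)\log T$.
\end{ppn}

Section \ref{sec:prelim} lists the three textbook facts about Gaussian
processes that we use, and Section \ref{sec:proof} contains all the proofs.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries on Gaussian processes}\label{sec:prelim}

By separability, the supremum of $Z(\cdot)$ over an interval may be taken
over a fixed countable subset. The inequalities below thus pass from finite
sets to intervals by monotone limits. Continuity of the sample paths is not
used.

\begin{thm}[Slepian's lemma, {\cite[Theorem 2.2.1]{AT}}]\label{slep}
Let $(X_i)$ and $(Y_i)$ be centered Gaussian vectors with
$\E X_i^2=\E Y_i^2$ and $\E X_iX_j\le\E Y_iY_j$ for all $i,j$. Then
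$\max_iX_i$ stochastically dominates $\max_iY_i$.
\end{thm}

We need two standard consequences. First, since $A\ge0$, comparison with
independent copies of $Z(\cdot)$ on intervals $J_1,\dots,J_k$ that cover $J$
gives
\begin{equation}\label{product}
\P\big(\sup_JZ<u\big)\ge\prod_{i=1}^k\P\big(\sup_{J_i}Z<u\big),
\qquad u\in\R.
\end{equation}
Second, call a finite non-empty set $B\subset[0,\infty)$ \emph{separated} if
$A(s,t)\le1/2$ for all distinct $s,t\in B$. For such a set, compare
$(Z(t))_{t\in B}$ with $((\xi+\xi_t)/\sqrt2)_{t\in B}$, where $\xi$ and the
$\xi_t$ are i.i.d.\ standard normal. This gives Sudakov's bound
\begin{equation}\label{sudakov}
\E\big[\max_{t\in B}Z(t)\big]\ge
\frac1{\sqrt2}\,\E\big[\max_{t\in B}\xi_t\big]\ge\kappa\sqrt{\log|B|},
\end{equation}
with an absolute constant $\kappa>0$.

\begin{thm}[Borell--TIS, {\cite[Theorem 5.8]{BLM}}]\label{btis}
Let $S$ be the supremum of a finite or countable centered Gaussian family
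whose variances are at most $v$. If $\E S<\infty$, then for every $x>0$,
\[
\P(S\ge\E S+x)\le e^{-x^2/(2v)},\qquad
\P(S\le\E S-x)\le e^{-x^2/(2v)}.
\]
\end{thm}

The third fact is the simplest case of the Cameron--Martin formula.

\begin{thm}[Gaussian tilting]\label{tilt}
Let $W$ be a finite linear combination of values of $Z(\cdot)$, and let
$\Lambda:=\exp(-W-\frac12\E W^2)$. Under the probability measure
$\Lambda\,d\P$, the process $Z(t)$ has the law that $Z(t)-\E[Z(t)W]$ has
under $\P$. Moreover, $\E\Lambda^2=\exp(\E W^2)$.
\end{thm}

Indeed, $\E[e^V\Lambda]=\E[e^{V-\E[VW]}]$ for every finite linear
combination $V$ of values of $Z(\cdot)$, as one checks from
$\E e^V=\exp(\frac12\E V^2)$. The same identity gives $\E\Lambda^2$.

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

We use two lemmas, whose short proofs close the section. The first is all
that we need from regular variation.

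\begin{lem}\label{rv}
Let $\rho$ be as in Theorem \ref{main}, and let
$\rho^*(t):=\sup_{s\ge t}\rho(s)$. Then $\rho^*\sim\rho$ and
$a_{\rho^*}\sim a_\rho$ at infinity. Further, as $T\to\infty$ we have
$\rho(T)\to0$, $I_\rho(T)/T\to0$, and $a_\rho(rT)/a_\rho(T)\to r^\alpha$ for
each $r>0$.
\end{lem}

The second lemma concerns part (b). Under \eqref{H-sup}, fix $\delta>0$ and
$K\in[0,\infty)$ such that $\E[\sup_{[s,s+\delta]}Z]\le K$ for all $s\ge0$.

\begin{lem}\label{shift}
Assume \eqref{H-sup}. Let $J\subset[0,T]$ be a compact interval and let
$D\subset J$ be a finite set such that
\[
h(t):=\sum_{s\in D}A(s,t)\ge b>0\qquad\text{for all }t\in J.
\]
Then, for every real $m\ge2$,
\[
q(J)\le\frac{(K+\sqrt{2\log m})^2}{b^2}\sum_{t\in D}h(t)
+\frac{4\lceil T/\delta\rceil}{m}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{rv}, replacing $\rho$ with $\rho^*$ affects neither the
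hypotheses nor the conclusions. We therefore assume that $\rho$ is
non-increasing. Then $I:=I_\rho$ is concave, and
\begin{equation}\label{riemann}
\sum_{\ell=1}^n\rho(\ell M)\le\frac{I(nM)}{M},\qquad M>0,\ n\ge1.
\end{equation}
Choose $r\in(0,1)$ with $(1-r)/r\le\widetilde\eta$, and in part (b) also
with $(1-r)/r\le\eta$. Whenever $rT\le s\le t\le T$, we have
$t-s\le s(1-r)/r$. Hence \eqref{H-up} provides $C<\infty$ such that for all
$T>0$,
\begin{equation}\label{A-up}
A(s,t)\le C\rho(|t-s|),\qquad s,t\in[rT,T].
\end{equation}
(Bounded lags are covered by enlarging $C$, since $A\le1$ and $\rho$ is
positive and non-increasing.) Likewise, in part (b), \eqref{H-low} provides
$c>0$ and an integer $\tau_0\ge1$ such that for all $T>0$,
\begin{equation}\label{A-low}
A(s,t)\ge c\rho(|t-s|),\qquad s,t\in[rT,T],\ |t-s|\ge\tau_0.
\end{equation}

\medskip\noindent
(a). Fix $d\ge1$ with $C\rho(d)\le1/2$, and set
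\[
m:=\lceil I(T)\rceil,\qquad M:=dm,\qquad
n:=\Big\lfloor\frac{(1-r)T}{2M}\Big\rfloor.
\]
Both $m$ and $n$ tend to infinity with $T$. The blocks
\[
B_i:=\{rT+2(i-1)M+kd:\ k=1,\dots,m\},\qquad i=1,\dots,n,
\]
lie in $[rT,T]$, and each is separated by \eqref{A-up}. Consider
\[
S:=\sum_{i=1}^n\max_{t\in B_i}Z(t)
=\max_{t_1\in B_1,\dots,t_n\in B_n}\ \sum_{i=1}^nZ(t_i).
\]
The first expression and \eqref{sudakov} give
$\E S\ge\kappa n\sqrt{\log m}$. In the second expression we always have
$|t_i-t_j|\ge|i-j|M$, so by \eqref{A-up} and \eqref{riemann},
\[
\Var\Big(\sum_{i=1}^nZ(t_i)\Big)
\le n\Big(1+2C\sum_{\ell=1}^n\rho(\ell M)\Big)
\le n\Big(1+\frac{2C\,I(T)}{M}\Big)\le(1+2C)\,n.
\]
If $Z(\cdot)$ is negative on $[0,T]$, then $S<0$. The lower tail bound of
Theorem \ref{btis}, with $x=\E S$, thus yields
\[
q([0,T])\ge-\log\P(S\le0)\ge\frac{(\E S)^2}{2(1+2C)n}
\ge\frac{\kappa^2}{2(1+2C)}\,n\log m.
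\]
Since $n\log m\sim\frac{1-r}{2d}\,a_\rho(T)$, part (a) follows.

\medskip\noindent
(b). In view of part (a), it remains to show that
$q([0,T])\lesssim a_\rho(T)$.

\smallskip\noindent
{\bf Step I: the interval $[rT,T]$.}
We apply Lemma \ref{shift} with $J=[rT,T]$, $D=J\cap\Z$ and $m=I(T)$, for
$T$ large. As $|D|\le T$, the bounds \eqref{A-up} and \eqref{riemann} give
\[
\sum_{t\in D}h(t)\le T\big(1+2C\,I(T)\big).
\]
Put $\varepsilon:=(1-r)/2$. For any $t\in J$, one of $[t-\varepsilon T,t]$
and $[t,t+\varepsilon T]$ is contained in $J$. So for each integer
$\ell\in[1,\varepsilon T]$, some point of $D$ is at a distance in
$(\ell-1,\ell]$ from $t$. Using $A\ge0$, \eqref{A-low} and the concavity
bound $I(\varepsilon T)\ge\varepsilon I(T)$, we get for large $T$ and all
$t\in J$,
\[
h(t)\ge c\sum_{\ell=\tau_0+1}^{\lfloor\varepsilon T\rfloor}\rho(\ell)
\ge c\big(I(\varepsilon T)-I(\tau_0+1)\big)
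\ge\frac{c\,\varepsilon}{2}\,I(T)=:b.
\]
Therefore
\begin{equation}\label{one-scale}
q([rT,T])\lesssim\frac{\log I(T)}{I(T)^2}\,T\,I(T)+\frac{T}{I(T)}
\lesssim a_\rho(T).
\end{equation}

\smallskip\noindent
{\bf Step II: a fixed interval $[0,T_0]$.}
By \eqref{H-sup}, $\sup_{[0,T_0]}Z$ is bounded above by the maximum of
finitely many integrable variables. Hence, by \eqref{sudakov}, the separated
subsets of $[0,T_0]$ have bounded size. Let $D$ be one of largest size.
Every $t\in[0,T_0]$ has $A(s,t)>1/2$ for some $s\in D$, for otherwise $t$
could be added to $D$. As $A\ge0$, Lemma \ref{shift} applies with $b=1/2$
and $m=2$, and shows that $q([0,T_0])<\infty$.

\smallskip\noindent
{\bf Step III: summing over scales.}
Fix $\gamma\in(r^\alpha,1)$. By \eqref{one-scale} and Lemma \ref{rv}, there
are finite $C_1$ and $T_0$ such that $q([rT,T])\le C_1a_\rho(T)$ and
$0<a_\rho(rT)\le\gamma a_\rho(T)$ for all $T\ge T_0$. Then \eqref{product},
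with $u=0$, gives for $T\ge T_0$,
\begin{equation}\label{scales}
q([0,T])\le q([0,T_0])+C_1\sum_{j\ge0:\ r^jT\ge T_0}a_\rho(r^jT).
\end{equation}
The sum is at most $a_\rho(T)/(1-\gamma)$. Since $q([0,T_0])$ is finite and
$a_\rho(T)\to\infty$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
Now $\rho^*(t)=\rho(t)$ for large $t$, and $I_\rho(T)/T\to0$ because
$\rho\to0$. Also $I_\rho(\infty)=\infty$, since a slowly varying function
eventually exceeds $t^{-1/2}$. Part (a), Steps I and II, and \eqref{scales}
therefore hold as before. By concavity of $I_\rho$, the function $a_\rho$ is
eventually non-decreasing. For $T_0$ large, the sum in \eqref{scales} thus
has $O(\log T)$ terms, none larger than $a_\rho(T)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rv}]
Every regularly varying function of negative index satisfies
$\rho^*\sim\rho$; see \cite[Theorem 1.5.3]{BGT}. As $\rho^*$ is
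non-increasing and $\rho^*(2t)/\rho^*(t)\to2^{-\alpha}<1$, it tends to zero.
Hence so do $\rho(T)$ and $I_\rho(T)/T$. Two bounded positive functions that
are asymptotically equivalent and not integrable have asymptotically
equivalent primitives. Thus $I_{\rho^*}\sim I_\rho$ and
\[
I_\rho(rT)=r\int_0^T\rho(rs)\,ds\sim r^{1-\alpha}I_\rho(T).
\]
Since $I_\rho(T)\to\infty$, both claims about $a_\rho$ follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shift}]
Let $u:=K+\sqrt{2\log m}$. By Theorem \ref{btis}, for every $s\ge0$,
\[
\P\big(\sup_{[s,s+\delta]}Z<u\big)\ge1-\frac1m\ge e^{-2/m}.
\]
Covering $J$ by $\lceil T/\delta\rceil$ such intervals, we obtain from
\eqref{product} that
\begin{equation}\label{high}
\P\big(\sup_JZ<u\big)\ge\exp\big(-2\lceil T/\delta\rceil/m\big).
\end{equation}
Now take $W:=(u/b)\sum_{s\in D}Z(s)$ in Theorem \ref{tilt}. Then
\[
\E[Z(t)W]=\frac ub\,h(t)\ge u\quad\text{for }t\in J,\qquad
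\E W^2=\frac{u^2}{b^2}\sum_{t\in D}h(t).
\]
The tilt thus lowers the process by at least $u$ everywhere on $J$. Together
with the Cauchy--Schwarz inequality, this gives
\[
\P\big(\sup_JZ<u\big)\le\E\big[\Lambda\,\mathbf 1_{\{\sup_JZ<0\}}\big]
\le\exp\Big(\frac{\E W^2-q(J)}{2}\Big).
\]
Comparing with \eqref{high}, we conclude that
$q(J)\le\E W^2+4\lceil T/\delta\rceil/m$.
\end{proof}

\begin{thebibliography}{FFM}

\bibitem[AT]{AT}
R.~J. Adler and J.~E. Taylor, \emph{Random fields and geometry}, Springer,
2007.

\bibitem[BGT]{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation},
Cambridge University Press, 1987.

\bibitem[BDZ]{BDZ}
E. Bolthausen, J.-D. Deuschel and O. Zeitouni, Entropic repulsion of the
lattice free field, \emph{Comm. Math. Phys.} \textbf{170} (1995), 417--443.

\bibitem[BLM]{BLM}
S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities},
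Oxford University Press, 2013.

\bibitem[DM]{DM}
A. Dembo and S. Mukherjee, Persistence of Gaussian processes: non-summable
correlations, \emph{Probab. Theory Related Fields} \textbf{169} (2017),
1007--1039. Statement numbers refer to arXiv:1508.06659.

\bibitem[FFM]{FFM}
N. Feldheim, O. Feldheim and S. Muirhead, Persistence and entropic repulsion
of stationary Gaussian fields with spectral singularity at the origin,
arXiv:2605.20587 (2026).

\bibitem[FFN]{FFN}
N. Feldheim, O. Feldheim and S. Nitzan, Persistence of Gaussian stationary
processes: a spectral perspective, \emph{Ann. Probab.} \textbf{49} (2021),
1067--1096.

\bibitem[MS]{MS}
S. Muirhead and F. Severo, Percolation of strongly correlated Gaussian
fields I. Decay of subcritical connection probabilities, arXiv:2206.10723.

\bibitem[NR]{NR}
G.~F. Newell and M. Rosenblatt, Zero crossing probabilities for Gaussian
stationary processes, \emph{Ann. Math. Statist.} \textbf{33} (1962),
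1306--1313.

\bibitem[Sl]{Slep}
D. Slepian, The one-sided barrier problem for Gaussian noise, \emph{Bell
System Tech. J.} \textbf{41} (1962), 463--501.

\bibitem[Sz]{Sz}
A.-S. Sznitman, Disconnection and level-set percolation for the Gaussian
free field, \emph{J. Math. Soc. Japan} \textbf{67} (2015), 1801--1843.

\end{thebibliography}

\end{document}
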